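\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}{Conjecture}

\title{Current and fluctuations of the TASEP\\ at a junction of three or more half-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$ totally asymmetric simple exclusion processes (TASEP) on half-lines, coupled only by the rule that the numbers of particles they have admitted differ by at most $b$. This is equivalent to last passage percolation on a book with $k$ pages. For $k\le 2$ the current keeps its maximal value $1/4$. We prove that for $k\geq 3$ it is strictly smaller, however large $b$ is, and that for large $b$ the deficit is of exact order $(\log k)^2/b^2$. The geodesics are then pinned to the spine of the book and the fluctuations are Gaussian instead of Tracy--Widom.
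\end{abstract}

\section{Introduction}\label{SectIntro}

\emph{Synchronized exclusion processes.} In the TASEP, particles on a one-dimensional lattice attempt jumps to the right at rate $1$, and jumps onto occupied sites are suppressed. The largest current it can sustain is $1/4$. This current flows through the origin of $\Z$ when the left half is initially full and the right half empty. It also flows into an empty half-line fed at rate $1$. In both cases the integrated current fluctuates like the cube root of time, with the GUE Tracy--Widom law on the line~\cite{Jo00} and the GSE law on the half-line~\cite{BR01,BBCS18}. The full Kardar--Parisi--Zhang (KPZ) scaling limit, the directed landscape, has by now been constructed on the line~\cite{DOV22}, the half-line~\cite{DZ26} and the circle~\cite{ACS26}.

The next geometry is a vertex at which several half-lines meet. Take $k$ half-line TASEPs and tie their height functions together at the origin, with a slack $b$: a lane may not admit a particle while it is $b$ particles ahead of another lane. By particle-hole symmetry any lane can be read as an incoming one, so this describes a fork or an assembly station with finite buffers. (It differs from junctions at which each particle uses a single branch~\cite{PK05}, where the currents add up.) The question is whether the maximal current, and with it KPZ scaling, survives at the vertex, at least when the coupling is weak.

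For $k=2$ it does, for every $b$. We show in Theorem~\ref{ThmMain} that for $k\geq3$ it never does, and we find the order of the lost current in both $b$ and $k$. We are not aware of an earlier result on this question for $k\geq 3$.

\vspace{0.5em}\emph{Reformulation on a book.} The system is equivalent to last passage percolation on $k$ half-planes, the pages, glued along a line, the spine. A path which changes page spends a time $2b$ without collecting any weight. A current below $1/4$ means that the optimal path nevertheless grows faster than in the plane.

Books have been studied in equilibrium statistical mechanics. Cardy, and Igl\'oi, Turban and Berche, predicted that a critical Ising model with more than two pages orders along the spine. Duminil-Copin, Garban and Tassion~\cite{DGT20} proved this for three pages with strong couplings on the spine. For weak couplings they obtained long-range order in critical random-cluster models with sufficiently many pages. Theorem~\ref{ThmMain} solves the KPZ version of the problem, with the optimal number of pages and arbitrarily weak gluing.

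The closest result in the KPZ class is the solution by Basu, Sidoravicius and Sly~\cite{BSS14} of the slow bond problem of Janowsky and Lebowitz~\cite{JL92}: an arbitrarily small reinforcement of the weights on a line of the plane increases the growth rate. The increase vanishes faster than any power of the reinforcement~\cite{SSZ24}. Our model is not a reinforced plane, since every crossing of the spine is penalized, and the increase is polynomial in $1/b$. Once the growth rate is increased, pinning and Gaussian fluctuations are to be expected. They were obtained for the slow bond in~\cite{BSS17} and for half-space polymers in~\cite{Gin23}. We prove them for the book in Theorem~\ref{ThmCLT}.

The mechanism is, heuristically, as follows. A planar geodesic of length $n$ comes close to a given line in about $(n/\ell)^{1/3}$ time intervals of length $\ell$. A modification on one such interval changes its weight by order $\ell^{1/3}$. So every scale $\ell$ contributes the same amount $n^{1/3}$. In particular, making the geodesic an admissible path of the book costs $Cn^{1/3}$ at the scale $\ell\approx b^3$, with $C$ independent of $b$. The third page offers, with a small probability $p$ on each interval, a detour worth $M\ell^{1/3}$ with $M\gg C$. Using $1/p$ scales, a positive fraction of all the approaches can be replaced by such detours, and the gain beats the cost. The ideas of improving the planar geodesic on many scales and of averaging over the position of the line are taken from~\cite{BSS14}. Here the scales are combined by a covering which depends only on the third page, and the main estimate is a bound on the cost of the detours which is uniform in the scale.

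\vspace{0.5em}\emph{Universality.} Exact solvability enters only through the known estimates collected in Proposition~\ref{PropKnown}. The details of the junction are irrelevant, see Corollary~\ref{CorGraph}. Our upper and lower bounds differ by a constant factor, and we do not prove the following sharper statement.

\begin{conj}
For each $k\geq 3$ the current is $1/4-(\gamma_k+o(1))b^{-2}$ as $b\to\infty$, where $\gamma_k>0$ is determined by $k$ independent half-space directed landscapes.
\end{conj}

\emph{Outline.} Section~\ref{SectModel} contains the definitions and the results. Section~\ref{SectKnown} recalls estimates for the plane and the half-plane. In Section~\ref{SectDetour} we bound the cost of leading a planar geodesic to the spine, and in Section~\ref{SectThird} we show that a third page more than pays for it. The matching bounds in $k$ and $b$ are proven in Section~\ref{SectOrder}, pinning and the central limit theorem in Section~\ref{SectCLT}. Appendix~\ref{AppGreedy} contains an estimate for sums along a random path.

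\section{Model and results}\label{SectModel}

Let $k,b\geq1$ be integers. There are $k$ lanes with sites $1,2,\ldots$, all empty at time $0$. Inside each lane the particles perform a TASEP. Let $N_i(\tau)$ be the number of particles which have entered lane $i$ up to time $\tau$. A particle enters site $1$ of lane $i$ at rate $1$, provided this site is empty and
\begin{equation}
N_i<\min_{j} N_j+b .
\end{equation}

\subsubsection*{Last passage percolation}
For $i=1,\ldots,k$, page $i$ consists of the sites $(i,x,t)$ with $x,t\in\Z$, $x\geq 0$ and $x+t$ even. Its boundary sites are $o_i(t)=(i,0,t)$, $t$ even. The sites carry independent exponential weights $\omega_v$ of mean $1$. A path is a sequence of sites linked by moves of two types:
\begin{equation}
\text{steps } (i,x,t)\to(i,x\pm1,t+1),\qquad \text{transfers } o_i(t)\to o_j(t+2b).
\end{equation}
The \emph{weight} of a path from time $s$ to time $t$ is the sum of $\omega_v$ over its sites, the first one excluded, minus $2(t-s)$. The term subtracted is the linear growth of the planar model. Let $L(u,v)$ be the maximal weight of a path from $u$ to $v$. The maximizer is almost surely unique and is called the geodesic.

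For even $n$ set $L_n=L(o_1(0),o_1(n))$. There are at most $(k+2)^n$ paths, so $\E L_n$ grows at most linearly. By the superadditive ergodic theorem, almost surely,
\begin{equation}\label{eqEps}
\lim_{n\to\infty}\frac{L_n}{n}=\sup_n\frac{\E L_n}{n}=:\e(k,b).
\end{equation}
Clearly $\e$ is nondecreasing in $k$. It is nonincreasing in $b$, because a longer transfer can be replaced by a shorter one followed by steps.

Let $G_i(x,m)$ be the time at which the $m$th particle of lane $i$ jumps to site $x+1$, with $G_i(x,m)=0$ for $m\le0$. A jump which is allowed stays allowed until it occurs. Hence the process is realized by
\begin{equation}
G_i(x,m)=\omega_{(i,x,2m+x)}+\max\{G_i(x-1,m),G_i(x+1,m-1)\}
\end{equation}
for $x\geq0$ and $m\geq1$, where $G_i(-1,m)$ stands for $\max_jG_j(0,m-b)$. Thus $G_1(0,m)$ is the largest sum of $\omega_v$ along a path from one of the $o_j(2)$ to $o_1(2m)$, and
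\begin{equation}\label{eqSandwich}
L(o_1(2),o_1(2m))\le G_1(0,m)-4(m-1)\le L(o_1(2-2b),o_1(2m))+4b .
\end{equation}
It follows that, almost surely, the current in each lane is
\begin{equation}
J(k,b):=\lim_{\tau\to\infty}\frac{N_i(\tau)}{\tau}=\frac1{4+2\e(k,b)}.
\end{equation}

\subsubsection*{The current}
\begin{thm}\label{ThmMain}
There are absolute constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item[(i)] If $k\le2$, then $\e(k,b)=0$ and $J(k,b)=1/4$ for every $b$, and the variables $n^{-1/3}L_n$ are tight.
\item[(ii)] If $k\geq3$, then $\e(k,b)\geq cb^{-2}$ for every $b$. In particular $J(k,b)<1/4$.
\item[(iii)] If $k\geq 3$ and $b\geq C\log k$, then
\begin{equation}
c\,\frac{(\log k)^2}{b^2}\le \frac14-J(k,b)\le C\,\frac{(\log k)^2}{b^2},
\end{equation}
and the same bounds hold for $\e(k,b)$.
\end{enumerate}
\end{thm}

Since $b$ is arbitrary, part (ii) applies to any way of joining three half-lines.

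\begin{cor}\label{CorGraph}
Let $\mathcal G$ be a connected graph which contains three disjoint infinite rays. Put nonnegative weights on $\mathcal G\times\Z$, independent and exponential of mean $1$ above the rays, and arbitrary elsewhere. Let $W_n$ be the largest sum of weights along the space-time trajectory of a nearest-neighbor walk of length $n$ from a fixed vertex. Then almost surely $\liminf W_n/n>2$, the value $2$ being the growth rate for $\mathcal G=\Z$.
\end{cor}
\begin{proof}
Deleting the first vertex of a ray if necessary, we may assume that each ray begins at a vertex joined to the fixed one by a walk of even length. Then, for some $b$, any two of these four vertices are joined by a walk of length exactly $2b$. Every path of the model with parameters $(3,b)$ gives a walk on $\mathcal G$ which collects at least the same weights.
\end{proof}

\subsubsection*{Fluctuations}
\begin{thm}\label{ThmCLT}
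Let $k\geq 3$ and $b\geq1$. There are $c,C,\sigma>0$, depending on $k$ and $b$, such that the following holds.
\begin{enumerate}
\item[(i)] For all $n$, $t$ and $y$, the geodesic from $o_1(0)$ to $o_1(n)$ visits a site $(i,x,t)$ with $x\geq y$ with probability at most $Ce^{-cy}$.
\item[(ii)] With $\e=\e(k,b)$ and $J=J(k,b)$, as $n,\tau\to\infty$,
\begin{equation}
\frac{L_n-\e n}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2),\qquad
\frac{N_i(\tau)-J\tau}{\sqrt\tau}\Rightarrow\mathcal N(0,2J^3\sigma^2).
\end{equation}
\end{enumerate}
\end{thm}

\section{One and two pages}\label{SectKnown}

Up to the end of Section~\ref{SectOrder}, $c$ and $C$ are positive absolute constants whose value may change from line to line. We write $y_+=\max(y,0)$ and $y_-=\max(-y,0)$.

The planar model has sites $(x,t)\in\Z^2$ with $x+t$ even, and no transfers. Weights of paths are defined as above. Let $T(u,v)$ be the maximal weight from $u$ to $v$, and $T^+(u,v)$ the maximal weight among the paths in $\{x\geq0\}$. For $u=(0,s)$ and $v=(0,t)$ we write $T(s,t)$ and $T^+(s,t)$. The copy of $T^+$ in page $i$ is $T_i^+$. The \emph{chord} of a geodesic is the segment joining its endpoints, and the distance to the chord is measured at equal times. Coordinates of sites are always understood to have the right parity.

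\begin{prop}\label{PropKnown}
The following estimates hold for all $z\geq0$.
\begin{enumerate}
\item[(a)] Let $r\geq1$, $|x|\le r/2$ and $T=T((0,0),(x,r))$. Then
\begin{equation}
\begin{gathered}
-x^2/r-Cr^{1/3}\le \E T\le Cr^{1/3},\\
\Pb\big(|T-\E T|\geq zr^{1/3}\big)\le C\exp\big(-c\min\{z^{3/2},zr^{1/3}\}\big).
\end{gathered}
\end{equation}
\item[(b)] Let $r\geq C$, and let $A,A'$ be intervals of length at most $r^{2/3}$ with $|x-y|\le r/2$ for all $x\in A$, $y\in A'$. With probability at least $1-Ce^{-cz}$, every geodesic from a site of $A\times\{0\}$ to a site of $A'\times\{r\}$ has weight at most $zr^{1/3}$ and stays within $zr^{2/3}$ of its chord.
\item[(c)] Let $r\geq C$ be even and let $A\subset[0,r/2]$ be an interval of length at most $r^{2/3}$. With probability at least $1-Ce^{-cz}$, for all $x\in A$,
\begin{equation}
\min\big\{T^+((x,0),(0,r)),\,T^+((0,0),(x,r))\big\}\geq -x^2/r-zr^{1/3}.
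\end{equation}
\item[(d)] For every $M$ there is $p(M)\in(0,1/2]$ such that $\Pb(T^+(0,r)\geq Mr^{1/3})\geq p(M)$ for all sufficiently large even $r$.
\end{enumerate}
\end{prop}

These are published results, written in our coordinates. Part (a) combines the identification of the passage time with a largest Laguerre eigenvalue~\cite{Jo00} and the bounds of~\cite[Theorem 2]{LR10}, see~\cite[Theorem 4.1]{BGZ21}. The leading term of $\E T$ is $\sqrt{r^2-x^2}-r\in[-x^2/r,0]$.

The bound on the weights in (b) is~\cite[Theorem 4.2(ii)]{BGZ21}. The bound on the distance to the chord is~\cite[Proposition C.9]{BGZ21}, applied to the leftmost and the rightmost geodesic, which enclose all the others.

By~\cite[Theorem 4.2(iii)]{BGZ21}, for a parallelogram of duration $r$, width of order $r^{2/3}$ and slope at most $1/2$, the following has probability at least $1-Ce^{-cz}$: all pairs $u,v$ on the two short sides are joined inside the parallelogram by a path of weight at least $\E T(u,v)-zr^{1/3}$. Taking as left side the segment from $(\min A,0)$ to $(0,r)$, or its time reversal, gives (c).

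Finally, $T^+(0,r)/(2r^{1/3})$ converges to the GSE Tracy--Widom law~\cite{BBCS18}. Its support is unbounded above, which gives (d).

\begin{proof}[Proof of Theorem~\ref{ThmMain}(i)]
Identify the pages with the parts $\{x\geq0\}$ and $\{x\le-2\}$ of the plane. A transfer can be replaced by $2b$ steps in the plane without loss of weight. Hence $T^+(0,n)\le L_n\le T(0,n)$, and we conclude by (a) and (c).
\end{proof}

\section{Detours of the planar geodesic}\label{SectDetour}

Fix an integer $H\geq1$ and set
\begin{equation}
\ell_j=6\cdot3^jb^3\quad(0\le j\le H),\qquad n=\ell_H .
\end{equation}
In this section $b$ is sufficiently large, depending on $H$. It is essential that the constants $c,C$ do not depend on $H$.

A \emph{block} of level $j$ is an interval $[s,s+\ell_j]\subset[0,n]$ with $s\in\ell_j\Z$. For a given block we write $I=[s,s+\ell]$ and $r=\ell/3$. Both $s$ and $r$ are even.

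Let $t\mapsto\Gamma(t)$ be the planar geodesic from $(0,0)$ to $(0,n)$, and let $T_I$ be the weight of its restriction to $I$. We work on the event
\begin{equation}
\Omega=\Big\{\max_t|\Gamma(t)|\le \ell_0/100\Big\}.
\end{equation}
By Proposition~\ref{PropKnown}(b), $\Pb(\Omega^c)\le C\exp(-c\ell_0n^{-2/3})\le 1/n$.

For an odd integer $a$, removing the column $\{x=a\}$ cuts the plane into two pages with boundaries at $a\pm1$. For even $x$, let $a_x\in\{a-1,a+1\}$ be the boundary on the side of $x$. Among the paths which avoid the column $a$, let
\begin{align*}
T_I^{\inn}(x,a)&=\text{the maximal weight from $(x,s)$ to $(a_x,s+r)$},\\
T_I^{\out}(x,a)&=\text{the maximal weight from $(a_x,s+2r)$ to $(x,s+\ell)$}.
\end{align*}
We say that $a$ is \emph{close} to $I$ if $\Omega$ holds and $\min_{t\in I}|\Gamma(t)-a|\le\ell^{2/3}$. In this case $|\Gamma(t)-a|\le\ell/10$ for all $t$, and we define the cost
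\begin{equation}\label{eqCost}
\kappa_I(a)=\big(T_I-T_I^{\inn}(\Gamma(s),a)-T_I^{\out}(\Gamma(s+\ell),a)+8b\big)_+ .
\end{equation}
Otherwise we set $\kappa_I(a)=0$. Let $\nu_I$ be the number of odd $a$ which are close to $I$.

\begin{prop}\label{PropCost}
For every $j\in\{0,\ldots,H\}$, summing over the blocks of level $j$,
\begin{equation}
\sum_I\sum_{a\ \mathrm{odd}}\E\,\kappa_I(a)\le Cn,\qquad \sum_I\ell_j^{1/3}\,\E\,\nu_I\le Cn .
\end{equation}
\end{prop}

The geodesic depends on all the weights, so Proposition~\ref{PropKnown} cannot be applied directly at its position. A union bound over the positions would lose factors growing with $H$. We use instead the next lemma, a variant of the bounds for greedy lattice animals~\cite{CGGK93,Mar02}. It is proven in Appendix~\ref{AppGreedy}.

\begin{lem}\label{LemGreedy}
Let $X_{i,z}\geq0$, $1\le i\le m$, $z\in\Z$, satisfy $\E X_{i,z}^3\le K$, and assume that the $m$ families $(X_{i,z})_{z\in\Z}$ are independent. Let $z_0=0$ and let $z_1,\ldots,z_m$ be arbitrary integer-valued random variables on the same space. Then
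\begin{equation}
\E\sum_{i=1}^mX_{i,z_i}\le CK^{1/3}\Big(m+\E\sum_{i=1}^m|z_i-z_{i-1}|\Big).
\end{equation}
\end{lem}

For a block $I$, the \emph{cell} $z\in\Z$ is the interval $[z\ell^{2/3},(z+1)\ell^{2/3})$. Let $Y(I,z)$ be the smallest $Y\geq1$ with the following property. For all $x$ in the cell $z$ and all $y$ with $|y-x|\le\ell/10$, writing $d=|y-x|\ell^{-2/3}$, the geodesic from $(x,s)$ to $(y,s+\ell)$ has weight at most $(Y+d)\ell^{1/3}$ and stays within $(Y+d/100)\ell^{2/3}$ of its chord. Summing Proposition~\ref{PropKnown}(b) over the cell of $y$ gives
\begin{equation}\label{eqYtail}
\Pb(Y(I,z)>u)\le C\sum_{h\geq0}e^{-c(u+h/100)}\le Ce^{-cu}.
\end{equation}
The variable $Y(I,z)$ depends only on the weights at times in $(s,s+\ell]$.

On $\Omega$, let $z_I$ and $z_I'$ be the cells containing $\Gamma(s)$ and $\Gamma(s+\ell)$, and set
\begin{equation}
d_I=|\Gamma(s+\ell)-\Gamma(s)|\,\ell^{-2/3},\qquad Y_I=Y(I,z_I).
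\end{equation}
On $\Omega^c$ set all four variables to $0$. For a family $f=(f_I)$, let $\|f\|_j^4$ be the average of $\E f_I^4$ over the blocks of level $j$.

\begin{lem}\label{LemMoments}
$\|d\|_j+\|Y\|_j\le C$ for all $j\in\{0,\ldots,H\}$.
\end{lem}
\begin{proof}
We have $|z_I'-z_I|\le d_I+1$, and $z_I'$ is the initial cell of the next block. By (\ref{eqYtail}), Lemma~\ref{LemGreedy} applies to the variables $Y(I,z)^4$ and gives
\begin{equation}\label{eqYd}
\|Y\|_j^4\le C(1+\|d\|_j).
\end{equation}
Let $I'$ be one of the three thirds of $I$. The restriction of $\Gamma$ to $I$ is a geodesic. Comparing it with its chord,
\begin{equation}
d_{I'}\le 3^{2/3}\Big(\frac{d_I}3+2Y_I+\frac{d_I}{50}\Big)\le\frac34d_I+5Y_I .
\end{equation}
Hence $\|d\|_{j-1}\le\frac34\|d\|_j+C(1+\|d\|_j)^{1/4}$. Choose $K$ with $C(1+K)^{1/4}\le K/4$. Since $\|d\|_H=0$, downward induction gives $\|d\|_j\le K$ for all $j$. The bound on $Y$ follows from (\ref{eqYd}).
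\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCost}]
Set $\rho_I=2(d_I+Y_I)$, so that $\rho_I\geq2$ on $\Omega$. If $a$ is close to $I$, the definition of $Y_I$ gives
\begin{equation}\label{eqClose}
|a-\Gamma(s)|\le\rho_I\ell^{2/3},\qquad|a-\Gamma(s+\ell)|\le\rho_I\ell^{2/3},\qquad T_I\le\rho_I\ell^{1/3}.
\end{equation}
In particular $\nu_I\le2\rho_I\ell^{2/3}$, and the second claim follows from Lemma~\ref{LemMoments}.

For the first claim, define
\begin{equation}
V^{\inn}(I,z,a)=\ell^{-1/3}\max_x\big(T_I^{\inn}(x,a)+(x-a)^2/r\big)_- ,
\end{equation}
where $x$ runs over the even points of the cell $z$ with $|x-a|\le\ell/10$, and an empty maximum is $0$. These points are covered by at most six intervals of length at most $r^{2/3}$, each on one side of $a$. By Proposition~\ref{PropKnown}(c), $V^{\inn}$ has an exponential tail, uniformly in its arguments. Put
\begin{equation}
X^{\inn}(I,z)=\ell^{-2/3}\sum_{a\ \mathrm{odd}}\frac{V^{\inn}(I,z,a)}{(1+|a\ell^{-2/3}-z|)^2}.
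\end{equation}
The sum of the coefficients is bounded, so $\E X^{\inn}(I,z)^6\le C$ by Minkowski's inequality. Define $V^{\out}$ and $X^{\out}$ in the same way from $T_I^{\out}$. All these variables depend only on the weights at times in $(s,s+\ell]$. With $X_I=X^{\inn}(I,z_I)+X^{\out}(I,z_I')$, Lemmas~\ref{LemGreedy} and~\ref{LemMoments} therefore give
\begin{equation}\label{eqXsum}
\sum_I\E X_I^2\le Cn/\ell .
\end{equation}

If $a$ is close to $I$, then by (\ref{eqCost}), (\ref{eqClose}) and $b\le\ell^{1/3}$,
\begin{equation}
\kappa_I(a)\le\ell^{1/3}\big(\rho_I+6\rho_I^2+8+V^{\inn}(I,z_I,a)+V^{\out}(I,z_I',a)\big).
\end{equation}
For such $a$, both $1+|a\ell^{-2/3}-z_I|$ and $1+|a\ell^{-2/3}-z'_I|$ are at most $2\rho_I$. Summing over $a$,
\begin{equation}
\sum_a\kappa_I(a)\le C\ell\,(\rho_I^3+\rho_I^2X_I)\le C\ell\,(\rho_I^4+X_I^2).
\end{equation}
Now sum over $I$ and use Lemma~\ref{LemMoments} and (\ref{eqXsum}).
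\end{proof}

\section{The third page}\label{SectThird}

In this section we prove Theorem~\ref{ThmMain}(ii). Let $M$ be a large constant, to be chosen at the end. We use the blocks of Section~\ref{SectDetour} with
\begin{equation}
p=p(2M),\qquad H=\lceil1/p\rceil ,
\end{equation}
and $b$ is sufficiently large depending on $M$. The constants $c,C$ do not depend on $M$.

Take a third page, independent of the plane. For each block let
\begin{equation}
\xi_I=T_3^+(s+r+2b,\,s+2r-2b).
\end{equation}
This variable involves only times inside the middle third of $I$. Since $r-4b\geq\ell/4$, Proposition~\ref{PropKnown}(c) and (d) give
\begin{equation}\label{eqXi}
\E(\xi_I)_-\le C\ell^{1/3},\qquad\Pb(\xi_I\geq M\ell^{1/3})\geq p .
\end{equation}
The law of $\xi_I$ is continuous, so there is $\theta_\ell\geq M\ell^{1/3}$ with $\Pb(\xi_I\geq\theta_\ell)=p$. A block of level $j\geq1$ is \emph{good} if $\xi_I\geq\theta_\ell$.

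Let $\mathcal P$ consist of the good blocks which are maximal for inclusion, and of the blocks of level $0$ which lie in no good block. These blocks tile $[0,n]$, and $\mathcal P$ depends only on the third page.

\begin{lem}\label{LemCover}
The expected total length of the good blocks of $\mathcal P$ is at least $n/3$.
\end{lem}
\begin{proof}
Let $I_0$ be a block of level $0$, and let $I_j$ be the block of level $j$ containing it. Let $S$ be the set of $j\in\{1,\ldots,H\}$ for which $I_{j-1}$ is not the middle third of $I_j$. If $j<j'$ belong to $S$, then $I_j\subset I_{j'-1}$ does not overlap the middle third of $I_{j'}$. So the variables $\xi_{I_j}$, $j\in S$, are independent, and $I_0$ lies in no good block with probability at most $(1-p)^{|S|}$. The average of this bound over the $3^H$ choices of $I_0$ is
\begin{equation}
\Big(\frac13+\frac23(1-p)\Big)^H\le e^{-2/3}<\frac23 .\qedhere
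\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(ii)]
By monotonicity it is enough to treat $k=3$ and large $b$. Write $\e=\e(3,b)$.

For each odd $a$, the two sides of the column $a$ and the third page form a copy of our model. Let $\Lambda_a$ be the maximal weight, in this copy, from the planar site $(0,0)$ to the planar site $(0,n)$. Then
\begin{equation}\label{eqLambdaUp}
\E\Lambda_a\le\e n .
\end{equation}
Indeed, one can concatenate any number of time translates of such paths and join the two ends to the boundary of page $1$. The time and the weight needed for the joining depend only on $a$ and $b$, so (\ref{eqLambdaUp}) follows from (\ref{eqEps}).

On $\Omega$ we build a path of this copy by treating each $I\in\mathcal P$ separately. If $a$ is not close to $I$, then $\Gamma$ avoids the column $a$ during $I$, and we follow $\Gamma$. If $a$ is close to $I$, we replace $\Gamma$ on $I$ by the following five pieces:
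\begin{enumerate}
\item[1)] the path realizing $T_I^{\inn}(\Gamma(s),a)$,
\item[2)] a transfer to $o_3(s+r+2b)$,
\item[3)] the path realizing $\xi_I$,
\item[4)] a transfer to the page containing $\Gamma(s+\ell)$, arriving at time $s+2r$,
\item[5)] the path realizing $T_I^{\out}(\Gamma(s+\ell),a)$.
\end{enumerate}
Each transfer has weight at least $-4b$. By (\ref{eqCost}), on $\Omega$,
\begin{equation}\label{eqLambdaLow}
\Lambda_a\geq T(0,n)+\sum_{I\in\mathcal P}\big(\xi_I\,\Id(a\text{ is close to }I)-\kappa_I(a)\big).
\end{equation}
On $\Omega^c$ the sum vanishes, and we use $\Lambda_a\geq-2n$.

By Proposition~\ref{PropKnown}(b) there is an absolute constant $K$ such that the event $\Omega'=\{\max|\Gamma|\le Kn^{2/3}\}$ has probability at least $1/2$. For large $b$ we have $\Omega'\subset\Omega$. Let $\mathcal A$ be the set of odd $a$ with $|a|\le(K+1)n^{2/3}$, and let $\nu_I'\le\nu_I$ be the number of $a\in\mathcal A$ which are close to $I$. On $\Omega'$, every odd $a$ within $\ell^{2/3}$ of $\Gamma(s)$ is counted in $\nu'_I$. Hence
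\begin{equation}\label{eqNu}
\E\nu_I'\geq\ell^{2/3}/4 .
\end{equation}

We sum (\ref{eqLambdaLow}) over $a\in\mathcal A$ and take expectations. We have $|\mathcal A|\le Cn^{2/3}$, $\E\,T(0,n)_-\le Cn^{1/3}$ and $\Pb(\Omega^c)\le1/n$. Since the third page is independent of the plane,
\begin{equation}\label{eqTotal}
\sum_{a\in\mathcal A}\E\Lambda_a\geq-Cn+\sum_I\E\big[\xi_I\Id(I\in\mathcal P)\big]\,\E\nu_I'-\sum_I\Pb(I\in\mathcal P)\sum_a\E\kappa_I(a),
\end{equation}
where $I$ now runs over the blocks of all levels.

Consider the first sum over $I$. By (\ref{eqNu}) and Lemma~\ref{LemCover}, the levels $j\geq1$ contribute at least
\begin{equation}
\frac M4\sum_{I\text{ of level}\,\geq1}|I|\,\Pb(I\in\mathcal P)\geq\frac{Mn}{12}.
\end{equation}
By (\ref{eqXi}) and Proposition~\ref{PropCost}, level $0$ contributes at least $-Cn$.

In the second sum over $I$, we have $\Pb(I\in\mathcal P)\le p$ at the levels $j\geq1$. By Proposition~\ref{PropCost} this sum is at most $(1+pH)Cn\le3Cn$.

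So the right side of (\ref{eqTotal}) is at least $(M/12-C_0)n$, where $C_0$ does not depend on $M$. We choose $M=12(C_0+1)$, which makes $H$ an absolute constant. By (\ref{eqLambdaUp}), $|\mathcal A|\,\e n\geq n$. Therefore
\begin{equation}
\e\geq cn^{-2/3}=c\,(6\cdot3^H)^{-2/3}\,b^{-2}.\qedhere
\end{equation}
\end{proof}

\section{Order of the lost current}\label{SectOrder}

In this section we prove Theorem~\ref{ThmMain}(iii). Since $1/4-J=\e/(8+4\e)$, it suffices to prove the bounds for $\e$. We assume $b\geq\alpha\log k$, where $\alpha$ is a large absolute constant. The times $s,t$ are even. We begin with a maximal inequality of Ottaviani type.

\begin{lem}\label{LemMax}
For $r\geq2$ and $y>0$,
\begin{equation}
\Pb\Big(\max_{0\le s\le t\le r}T(s,t)\geq y\Big)\le C\exp\big(-c\min\{y^{3/2}r^{-1/2},y\}\big).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $r$ is even. By Proposition~\ref{PropKnown}(a) there is $K$ such that $\Pb(T(s,t)\geq-Kr^{1/3})\geq1/2$ for all $0\le s\le t\le r$. Decompose the event according to the smallest possible $t$. This $t$ is determined by the weights up to time $t$, which are independent of $T(t,r)$. By superadditivity the probability is at most
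\begin{equation}
2\,\Pb\Big(\max_{0\le s\le r}T(s,r)\geq y-Kr^{1/3}\Big).
\end{equation}
Decomposing in the same way according to the largest possible $s$, we bound this by $4\Pb(T(0,r)\geq y-2Kr^{1/3})$. Now apply Proposition~\ref{PropKnown}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(iii), upper bound]
Set $\eta=(\alpha\log k)^2/b^2\le1$, $\ell=b/\eta$, and
\begin{equation}
X(s,t)=\max_iT_i^+(s,t)-\eta(t-s).
\end{equation}
Consider a path from $o_1(0)$ to $o_1(n)$ with $m$ transfers. It consists of $m+1$ pieces, each inside one page, over time intervals $[s_h,t_h]$, $0\le h\le m$, where $s_0=0$ and $s_h=t_{h-1}+2b$. For $h\geq1$, the $h$th piece and the transfer before it have total weight at most $T_i^+(s_h-2,t_h)+4-4b$, where $i$ is the page of the piece. Put $s_0'=0$ and $s_h'=s_h-2$ for $h\geq1$. The intervals $(s_h',t_h]$ are disjoint and $4b-4\geq2b$. So the weight of the path is at most
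\begin{equation}\label{eqPieces}
\eta n+2b+\sum_{h=0}^m\big(X(s_h',t_h)-2b\big)_+ .
\end{equation}

Let $I$ be an interval of length $\ell$ and let $y\geq2b$. Denote by $q(y)$ the probability that $X(s,t)\geq y$ for some $s\in I$ and $t\geq s$. Suppose that this happens with $(2^j-1)\ell\le t-s<(2^{j+1}-1)\ell$. Then $[s,t]$ lies in a fixed interval of length $2^{j+1}\ell$, and for some $i$,
\begin{equation}
T_i^+(s,t)\geq y+(2^j-1)b\geq2^jb .
\end{equation}
Since $T^+\le T$ and $b/\ell=\eta\le1$, Lemma~\ref{LemMax} gives, for $\alpha$ large enough,
\begin{equation}
q(y)\le Ck\sum_{j\geq0}e^{-c\sqrt\eta\,(y+(2^j-1)b)}=Ck\sum_{j\geq0}k^{-c\alpha(y/b+2^j-1)}\le e^{-y/b}.
\end{equation}

Let $Z_I(y)$ be the largest number of disjoint intervals $(s,t]$ with $s\in I$ and $X(s,t)\geq y$. It is attained by choosing successively the interval which ends first. The right endpoints are then stopping times, and after each of them a further interval exists with conditional probability at most $q(y)\le1/2$. Hence $\E Z_I(y)\le2e^{-y/b}$.

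Cover $[0,n]$ by at most $n/\ell+1$ intervals $I$. For every path, the sum in (\ref{eqPieces}) is at most $\sum_I\int_{2b}^\infty Z_I(y)\,\dx y$, which has expectation at most $(n/\ell+1)b$. Therefore $\e\le\eta+b/\ell=2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(iii), lower bound]
By part (ii) we may assume that $k$ exceeds a large absolute constant. Let $p=p(1)$ and let $m$ be the largest integer with $p^m\geq k^{-1/2}$, so that $c\log k\le m\le\log k$. Let $r$ be the smallest even integer with $r\geq(16b/m)^3$. If $\alpha$ is large, Proposition~\ref{PropKnown}(d) applies to $r$. Set $\ell=mr\le Cb^3/m^2$. Concatenating $m$ independent pieces,
\begin{equation}
\Pb\big(T^+(0,\ell)\geq16b\big)\geq\Pb\big(T^+(0,r)\geq r^{1/3}\big)^m\geq k^{-1/2}.
\end{equation}

Starting from $o_1(0)$, we transfer to a page $i$, follow the optimal path of this page for a time $\ell$, and transfer back. We choose $i\geq2$ with $T_i^+(2b,2b+\ell)\geq16b$ if there is one. The probability that there is none is $f\le(1-k^{-1/2})^{k-1}$. In that case we take $i=1$. This page is independent of the others, and its path has mean weight at least $-C\ell^{1/3}\geq-Cb$. For large $k$ we obtain
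\begin{equation}
\E L_{\ell+4b}\geq16b(1-f)-Cbf-8b\geq b .
\end{equation}
By (\ref{eqEps}) and $m\le b$, it follows that $\e\geq b/(\ell+4b)\geq cm^2/b^2$.
\end{proof}

\section{Pinning and Gaussian fluctuations}\label{SectCLT}

In this section we prove Theorem~\ref{ThmCLT}. The parameters $k\geq3$ and $b$ are fixed, and constants may depend on them. We use that $\e=\e(k,b)>0$.

Call an interval $[s,s']$ with even endpoints \emph{free} if $L(o_i(s),o_i(s'))=T_i^+(s,s')$ for some $i$. Two consecutive visits of a geodesic to the boundary are either linked by a transfer or are the endpoints of a free interval.

\begin{lem}\label{LemFree}
An interval of length $m$ is free with probability at most $Ce^{-cm}$.
\end{lem}
\begin{proof}
By Proposition~\ref{PropKnown}(a), $\Pb(T^+(0,m)\geq\e m/3)\le Ce^{-cm}$. Choose $n_0$ with $\E L_{n_0}\geq\e n_0/2$. Then $L_m+2n_0$ is at least a sum of $\lfloor m/n_0\rfloor$ independent copies of $L_{n_0}$. These are bounded below, so Chernoff's bound gives $\Pb(L_m\le\e m/3)\le Ce^{-cm}$.
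\end{proof}

For even $t$, let $R_t$ be $4b$ plus the maximal length of a free interval which meets $[t-2b,t+2b]$. By Lemma~\ref{LemFree}, $R_t$ has an exponential tail. Let $S_t$ be the sum of $\omega_{(i,x,s)}$ over all sites with $x\le R_t$ and $|s-t|\le R_t$. All its moments are finite.

We say that a geodesic \emph{spans} $t$ if it starts at a boundary site at time at most $t-2b$ and ends at a boundary site at time at least $t+2b$. We call $t$ a \emph{cut time} if every geodesic which spans $t$ passes through $o_1(t)$.

\begin{lem}\label{LemCut}
We have $\e n-C\le\E L_n\le\e n$. Moreover, $0$ is a cut time with positive probability, and almost surely the cut times are unbounded in both directions.
\end{lem}
\begin{proof}
By the definition of $R_t$, a geodesic which spans $t$ visits the boundary at some times
\begin{equation}\label{eqVisits}
t_-\in[t-R_t,t-2b]\quad\text{and}\quad t_+\in[t+2b,t+R_t].
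\end{equation}
Between these visits we can replace it by a path through $o_1(t)$, losing a weight of at most $S_t$. Hence $\E L_{n+m}\le\E L_n+\E L_m+\E S_0$ for $n,m\geq2b$. Iterating and using (\ref{eqEps}) proves the first claim.

Choose $K$ with $\Pb(S_0<K)>0$. On this event, increase the weight of $o_1(0)$ by $K$. The modified geodesics just described then beat all paths with the same endpoints which avoid $o_1(0)$. So $0$ is a cut time of the new environment. The law of the new environment is absolutely continuous with respect to the original one, which proves the second claim. The third follows from the ergodicity of the time shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCLT}]
For even $t$, at the times $t-1$ and $t$ a geodesic between boundary sites is within distance $R_t$ of the boundary. This gives (i).

For (ii), let $\mathcal F_t$ be generated by the weights up to time $t$. For even $t$, let $\omega^t$ be obtained from $\omega$ by resampling the weights at the times $t-1$ and $t$. For even $s<t\le s'$ put
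\begin{equation}
\Delta_t^{s,s'}=L(o_1(s),o_1(s'))(\omega)-L(o_1(s),o_1(s'))(\omega^t),\qquad D_t^{s,s'}=\E[\Delta_t^{s,s'}\mid\mathcal F_t].
\end{equation}
Then $L_n-\E L_n=\sum_{t=2,4,\ldots,n}D_t^{0,n}$ is a sum of martingale differences. Evaluating each of the two geodesics in the other environment, we get
\begin{equation}\label{eqDom}
|\Delta_t^{s,s'}|\le S_t(\omega)+S_t(\omega^t).
\end{equation}

We claim that $\Delta_t^{s,s'}$ is almost surely constant once $-s$ and $s'$ are large enough. By (\ref{eqVisits}), the geodesic of $\omega^t$ visits the boundary at times $t_-\le t-2$ and $t_+>t$ within $R_t(\omega^t)$ of $t$. Before $t_-$ and after $t_+$ it is also a geodesic of $\omega$. Choose cut times of $\omega$ on both sides of $t$, at distance more than $R_t(\omega^t)+2b$. For large $-s$ and $s'$, the geodesics of $\omega$ and of $\omega^t$ both pass through the two corresponding sites. The weights they collect outside these two times cancel, which proves the claim.

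By (\ref{eqDom}) and dominated convergence, $D_t^{s,s'}$ converges in $L^2$ to a limit $D_t$. The $D_t$ form a stationary ergodic sequence of martingale differences. By orthogonality and translation invariance,
\begin{equation}
\E\Big(L_n-\E L_n-\sum_{t=2,4,\ldots,n}D_t\Big)^2=\sum_{t=2,4,\ldots,n}\E\big(D_0^{-t,n-t}-D_0\big)^2=o(n).
\end{equation}
Stationary ergodic martingale differences in $L^2$ obey the central limit theorem~\cite{Bil61}. Together with Lemma~\ref{LemCut}, this gives the limit for $L_n$, with $\sigma^2=\E D_0^2/2$.

To see that $\sigma>0$, let $v=o_1(0)$, $s\le-2b$ and $s'\geq2b$. Integration by parts gives $\E[(\omega_v-1)g(\omega_v)]=\E[\omega_vg'(\omega_v)]$ for Lipschitz $g$. The derivative of $L(o_1(s),o_1(s'))$ in $\omega_v$ is the indicator that the geodesic visits $v$. Hence
\begin{equation}
\E\big[(\omega_v-1)D_0^{s,s'}\big]=\E\big[(\omega_v-1)L(o_1(s),o_1(s'))\big]\geq\E\big[\omega_v\Id(0\text{ is a cut time})\big].
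\end{equation}
The right side is positive and independent of $s,s'$, so $\E D_0^2>0$.

Finally, by (\ref{eqSandwich}), $(G_1(0,m)-m/J)/\sqrt{2m}$ also converges in law to $\mathcal N(0,\sigma^2)$. The limit for $N_i$ follows from $\Pb(N_i(\tau)\geq m)=\Pb(G_1(0,m)\le\tau)$.
\end{proof}

\appendix
\section{Sums along a random path}\label{AppGreedy}

In this appendix we prove Lemma~\ref{LemGreedy}. Fix $y>0$ and set $\lambda=\min\{1,Ky^{-3}\}^{1/2}$, so that $\Pb(X_{i,z}>y)\le\lambda^2$. With $w_0=0$, define
\begin{equation}
S=\sum_{r=0}^m\ \sum_{1\le i_1<\dots<i_r\le m}\ \sum_{w_1,\ldots,w_r\in\Z}\ \prod_{h=1}^r\Id(X_{i_h,w_h}>y)\,e^{-\lambda|w_h-w_{h-1}|}.
\end{equation}
Since $\sum_{w\in\Z}e^{-\lambda|w|}\le3/\lambda$, independence gives $\E S\le(1+3\lambda)^m$.

Let $N(y)$ be the number of indices $i$ with $X_{i,z_i}>y$, and let $V=\sum_i|z_i-z_{i-1}|$. Each subset of these indices, with $w_h=z_{i_h}$, contributes at least $e^{-\lambda V}$ to $S$, by the triangle inequality. Thus $S\geq2^{N(y)}e^{-\lambda V}$. By Jensen's inequality,
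\begin{equation}
\E N(y)\,\log2\le\lambda\,\E V+\log\E S\le\lambda(\E V+3m).
\end{equation}
It remains to integrate over $y$, using $\sum_iX_{i,z_i}=\int_0^\infty N(y)\,\dx y$ and $\int_0^\infty\lambda\,\dx y=3K^{1/3}$. \qed

\end{document}
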